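\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Gumbel, zero--one and Erd\H{o}s--R\'ev\'esz laws for networks fed by fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a stationary reflected fractional Brownian motion in the $d$-dimensional orthant, with Hurst parameter $H\in(0,1)$, an arbitrary covariance matrix and a reflection matrix of generalized Harrison--Reiman type. Let $Y$ be a homogeneous Lipschitz function of $Q$, for example the content of one buffer. We prove that the running maximum of $Y$ has a Gumbel limit and that overflow times are asymptotically exponential. We give an integral test which decides whether $\PP(Y(t)>f(t)\text{ i.o.})$ is $0$ or $1$, and we prove upper, lower and Erd\H{o}s--R\'ev\'esz laws of the iterated logarithm. For a single queue such results have been derived from exact tail asymptotics. For networks these asymptotics are unknown in general, even when $H=1/2$. We replace them by a ratio limit theorem for non-convex functionals of a Gaussian measure. It also shows that every homogeneous, locally Lipschitz functional of a Gaussian vector that takes positive values lies in the Gumbel domain of attraction.
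\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:intro}

A basic question about a reflected process is how high it climbs over a long period of time. For a single buffer fed by fractional Brownian motion (fBm) the answer is known in great detail. This paper treats networks of buffers, that is, fBm reflected in an orthant of any dimension. Such processes arise as heavy traffic limits of queueing networks with long-range dependent input; see \cite{KonLin,Delgado}.

Let $B_H=\{B_H(t):t\in\R\}$ take values in $\R^{d'}$ and have as coordinates independent standard fBm's with Hurst parameter $H\in(0,1)$. Fix a $d\times d'$ matrix $\Sigma$, a vector $\mu\in\R^d$ and a $d\times d$ matrix $R=\mathrm{Id}-P$, where $P$ has zero diagonal. The reflected process solves the Skorokhod problem
\begin{equation}\label{eq:SP}
Q(t)=Q(0)+\Sigma B_H(t)-\mu t+RL(t)\in\R_+^d,\qquad t\ge0,
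\end{equation}
where $L(0)=0$ and each $L_i$ is continuous, nondecreasing, and grows only when $Q_i=0$. We assume throughout that
\begin{equation}\label{eq:ass}
\text{the matrix $(|P_{ij}|)$ has spectral radius less than $1$, and all coordinates of $R^{-1}\mu$ are positive.}
\end{equation}
For $P\ge 0$ these are the networks of Harrison and Reiman \cite{HR} under the usual traffic condition. The matrix $\Sigma$ may be singular, so a tandem with a single source is included. Under \eqref{eq:ass} there is a unique stationary solution (Section \ref{sec:stat}; for $P\ge0$ see also \cite{KW}), and from now on $Q$ denotes this solution.

Let $\phi:\R^d_+\to[0,\infty)$ be Lipschitz, with $\phi(aq)=a\phi(q)$ for $a>0$. Examples are the content of one buffer, the total content, and the largest or smallest content. Put
\[
Y(t)=\phi(Q(t)),\qquad M(T)=\sup_{t\in[0,T]}Y(t),\qquad \tau_u=\inf\{t\ge0:Y(t)>u\}.
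\]
We exclude only the trivial case by assuming that $\PP(Y(0)>0)>0$.

For $d=1$ the process $Q$ is the storage process of Norros \cite{Norros}. Zeevi and Glynn \cite{ZG} found the growth rate of $M(T)$, Piterbarg \cite{Pit} found the exact asymptotics of its tail, and H\"usler and Piterbarg \cite{HP} proved a Gumbel limit theorem. D\k{e}bicki and Kosi\'nski \cite{DK} obtained an integral test and an Erd\H{o}s--R\'ev\'esz law, in the spirit of the results of Watanabe \cite{Wat} and Shao \cite{Shao} on stationary Gaussian processes. Kosi\'nski and Liu \cite{KL} extended both to a single queue with more general Gaussian input. The sharp limit theorems among these are proved in three steps. One writes $Q$ as the supremum of a Gaussian field, computes exact tail asymptotics by Pickands' method, and separates distant times by Berman's inequality.

For $d\ge2$ this route is closed in general. Already the second queue of a tandem is a difference of two suprema. The general results known to us are logarithmic asymptotics; see Majewski \cite{Maj} and, for tandem and priority queues, Mandjes and van Uitert \cite{MvU}. Even for $H=1/2$, exact asymptotics of the stationary tail are available for $d=2$ \cite{DM} and for special networks, while in higher dimensions the tail behavior is the subject of conjectures \cite{MK}. Logarithmic asymptotics are too coarse for a Gumbel limit, which is sensitive to a change of the tail by a constant factor.

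We show that exact asymptotics are not needed. Let $\HH$ be the Cameron--Martin space of $B_H$, with norm $\|\cdot\|$, and let $Q_h$ be the stationary state of the network when $B_H$ is replaced by $h\in\HH$ (Lemma \ref{lem:stat}). Define
\begin{equation}\label{eq:defs}
\kappa=\inf\{\tfrac12\|h\|^2:\phi(Q_h(0))\ge1\},\qquad \chi(u)=\kappa u^{2-2H},\qquad \lambda(u)=u^{-2}\,\PP(M(u^2)>u).
\end{equation}
Our first result says that $\lambda(u)$ is the rate at which the level $u$ is crossed, and that both this rate and the stationary tail vary regularly on an exponential scale.

\begin{theorem}\label{thm:tail}
We have $0<\kappa<\infty$. Let $g(u)$ be either $\PP(Y(0)>u)$ or $\lambda(u)$. Then $\log g(u)\sim-\chi(u)$ as $u\to\infty$, and
\begin{equation}\label{eq:ratio}
\frac{g(u')}{g(u)}\to e^{-y}\qquad\text{whenever }u\to\infty\text{ and }\chi(u')-\chi(u)\to y\in\R.
\end{equation}
Moreover, $\lambda(u)\asymp u^{-1}\PP(M(u)>u)$, and
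\begin{equation}\label{eq:linear}
\PP(M(\ell)>u)\sim\ell\lambda(u)\qquad\text{whenever }u\to\infty,\ \ell/u\to\infty\text{ and }\log\ell=o(\chi(u)).
\end{equation}
\end{theorem}

For $P\ge0$ the logarithmic statement belongs to the theory in \cite{Maj}. The main new point is \eqref{eq:ratio}. For $H=1/2$ it says that $\PP(Y(0)>u+x)/\PP(Y(0)>u)\to e^{-\kappa x}$. To our knowledge this is new, in this generality, even for reflected Brownian motion in dimension $d\ge3$.

The function $\lambda$ is nonincreasing (Section \ref{sec:scal}). Let
\[
b(T)=\inf\{u\ge1:\lambda(u)\le1/T\},\qquad\text{so that}\qquad b(T)\sim(\kappa^{-1}\log T)^{1/(2-2H)}.
\]

\begin{theorem}\label{thm:gumbel}
For every $y\in\R$,
\[
\lim_{T\to\infty}\PP\left((2-2H)\log T\left(\frac{M(T)}{b(T)}-1\right)\le y\right)=\exp(-e^{-y}).
\]
As $u\to\infty$, we have $\EE\tau_u\sim1/\lambda(u)$, and $\tau_u/\EE\tau_u$ converges in law to a standard exponential variable.
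\end{theorem}

Next, the criterion of \cite{DK} holds unchanged for every network. Here ``i.o.'' means ``for arbitrarily large $t$''.

\begin{theorem}\label{thm:01}
Let $f$ be positive and nondecreasing on $[t_*,\infty)$, and let
\[
\mathscr I_f=\int_{t_*}^\infty\frac{\PP(M(f(t))>f(t))}{f(t)}\,dt .
\]
Then $\PP(Y(t)>f(t)\ \text{\rm i.o.})$ equals $0$ if $\mathscr I_f<\infty$, and equals $1$ if $\mathscr I_f=\infty$.
\end{theorem}

By Theorems \ref{thm:tail} and \ref{thm:gumbel}, the integrand may be replaced by $\lambda(f(t))$ or by $1/\EE\tau_{f(t)}$. Write $\log_2=\log\log$ and $\log_3=\log\log\log$. The almost sure fluctuations of $M$ around $b$ are the same for all networks.

\begin{corollary}\label{cor:lil}
Almost surely,
\[
\limsup_{t\to\infty}\frac{\log t}{\log_2t}\left(\frac{M(t)}{b(t)}-1\right)=\frac1{2-2H},\qquad
\liminf_{t\to\infty}\frac{\log t}{\log_3t}\left(\frac{M(t)}{b(t)}-1\right)=-\frac1{2-2H}.
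\]
\end{corollary}

Now fix $p,\mathscr C>0$ and a nondecreasing function $f_p$ with $\lambda(f_p(t))\sim\mathscr C/(t\log^{1-p}t)$. For large $t$ one may take $f_p(t)=b(\mathscr C^{-1}t\log^{1-p}t)$. Let
\[
\xi_p(t)=\sup\{s\le t:Y(s)>f_p(s)\},\qquad h_p(t)=\frac{p\log_2t}{\lambda(f_p(t))}.
\]

\begin{theorem}\label{thm:ER}
For every $p>0$,
\[
\liminf_{t\to\infty}\frac{\log(\xi_p(t)/t)}{h_p(t)/t}=-1\quad\text{a.s.}
\]
For $p>1$ this is equivalent to $\liminf_{t\to\infty}(\xi_p(t)-t)/h_p(t)=-1$ a.s.
\end{theorem}

For $d=1$, Theorems \ref{thm:gumbel}--\ref{thm:ER} correspond to the results of \cite{HP,DK}. We do not identify the factor $\lambda(u)e^{\chi(u)}$ for general networks, so the centering $b(T)$ is explicit only to first order.

The proof of \eqref{eq:ratio} rests on one observation. Multiplying the noise by a constant is a singular change of measure. On a rare event, however, a Lipschitz functional cannot distinguish a very small dilation of all coordinates from a dilation of finitely many of them, and the latter has an explicit density. This argument has nothing to do with queues, and it also gives the following result.

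\begin{theorem}\label{thm:gauss}
Let $X$ be a centered Gaussian vector in a separable Banach space $E$. Let $F:E\to\R$ be locally Lipschitz, with $F(ax)=a^\gamma F(x)$ for all $a>0$ and some $\gamma>0$, and let $\PP(F(X)>0)>0$. Then there is $\kappa_F\in(0,\infty)$ such that
\[
\frac{\PP(F(X)>v')}{\PP(F(X)>v)}\to e^{-y}\qquad\text{whenever }v\to\infty\text{ and }\kappa_F\big(v'^{\,2/\gamma}-v^{2/\gamma}\big)\to y\in\R .
\]
In particular, $F(X)$ is in the Gumbel max-domain of attraction.
\end{theorem}

For suprema of Gaussian processes this is classical and rests on convexity; see \cite{Lif}. In finite dimensions it can be obtained from polar coordinates; cf.\ \cite{HKP}. Neither tool applies to a network.

Section \ref{sec:prop} constructs $Q$ as a locally Lipschitz functional of the noise and approximates it by a functional with finite memory. Section \ref{sec:aux} contains the dilation lemma and a coupling of block maxima with independent variables. The main results are proved in Section \ref{sec:proofs}.

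\section{Properties of the storage network}\label{sec:prop}

Write $\Gamma(z,\omega)$ for the solution of \eqref{eq:SP} that starts from $z\in\R^d_+$ and has a continuous path $\omega$, with $\omega(0)=0$, in place of $B_H$. Let $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. A function $q$ on an interval is a \emph{solution driven by} $\omega$ if $q(t)=\Gamma(q(s),\theta_s\omega)(t-s)$ for all $s\le t$ in that interval. The letters $c,C$ denote positive constants that may change from line to line.

The next lemma lists everything that we use about the network, so our theorems hold for any other system with these four properties. For $P\ge0$, contraction after visits to all faces was used by Blanchet and Chen \cite{BC}. The proof below does not need monotonicity.

\begin{lemma}\label{lem:P}
There are constants $C_0\ge1$ and $\eta_0>0$ such that:
\begin{enumerate}
\item[(P1)] $\Gamma(z,\omega)$ is a solution driven by $\omega$, and $\Gamma(0,0)=0$;
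\item[(P2)] $\Gamma(az,a\omega(\cdot/a))(at)=a\,\Gamma(z,\omega)(t)$ for $a>0$;
\item[(P3)] $|\Gamma(z,\omega)(t)-\Gamma(z',\omega')(t)|\le C_0\big(|z-z'|+\sup_{[0,t]}|\omega-\omega'|\big)$;
\item[(P4)] if $|z|$, $|z'|$ and $\sup_{[0,1]}|\omega|$ are at most $\eta_0$, then $|\Gamma(z,\omega)(1)-\Gamma(z',\omega)(1)|\le\frac14|z-z'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under the first condition in \eqref{eq:ass}, the Skorokhod problem has a unique solution and (P3) holds \cite{HR,DI}. Uniqueness gives (P2) and the first part of (P1). For $z=0$ and $\omega=0$ the regulator $L(t)=tR^{-1}\mu$ gives the zero solution.

To prove (P4), choose a vector $v$ with positive coordinates and $\rho<1$ such that $\sum_j|P_{ij}|v_j\le\rho v_i$ for all $i$. Put $|w|_v=\max_i|w_i|/v_i$. Let $q=\Gamma(z,\omega)$ and $q'=\Gamma(z',\omega)$ have regulators $L$ and $L'$, and let
\[
w=R^{-1}(q-q')=w(0)+L-L',\qquad\text{so that}\qquad q_i-q_i'=w_i-(Pw)_i .
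\]
Fix an interval $[s,t]$ and let $S=\sup_{[s,t]}|w|_v$. At a time in $[s,t]$ when $w_i>\rho Sv_i$ we have $q_i>0$, so $w_i$ is locally nonincreasing. Likewise, when $w_i<-\rho Sv_i$ we have $q_i'>0$, so $w_i$ is locally nondecreasing. Hence $S\le\max(|w(s)|_v,\rho S)$, that is, $S=|w(s)|_v$.

If $q_i$ vanishes at some time in $[s,t]$, then $w_i\le\rho Sv_i$ at that time and afterwards in $[s,t]$. If $q_i'$ vanishes, then in the same way $w_i\ge-\rho Sv_i$ afterwards. Therefore $|w(t)|_v\le\rho|w(s)|_v$ if every coordinate of $q$ and of $q'$ vanishes somewhere in $[s,t]$.

Choose $n$ so large that $n$ such contractions reduce $|q-q'|$ by a factor of $4$. Under the hypothesis of (P4), we have $|q|\le2C_0\eta_0$ on $[0,1]$ by (P3). So the increment of $L$ over a subinterval of length $1/n$ equals $R^{-1}\mu/n+O(\eta_0)$. For small $\eta_0$ all its coordinates are positive, and every $q_i$ vanishes somewhere in the subinterval. The same holds for $q'$.
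\end{proof}

\subsection{The stationary solution}\label{sec:stat}
Let $E$ be the separable Banach space of continuous paths $\omega:\R\to\R^{d'}$ with $\omega(0)=0$ and $\omega(t)=o(|t|)$ as $|t|\to\infty$, normed by $\|\omega\|_E=\sup_t|\omega(t)|/(1+|t|)$. Weighted spaces of this kind were used for networks in \cite{Maj}. The process $B_H$ is a Gaussian vector in $E$.

Let $\eta=\eta_0/(16C_0)$. We call $\omega$ \emph{$a$-calm} if $|\omega(t)|\le\eta|t|$ for all $t\le-a$. By self-similarity and Fernique's theorem,
\begin{equation}\label{eq:calm}
\PP(B_H\text{ is not $a$-calm})=\PP\Big(\sup_{t\ge1}|B_H(t)|/t>\eta a^{1-H}\Big)\le C\exp(-ca^{2-2H}).
\end{equation}

\begin{lemma}\label{lem:stat}
\begin{enumerate}
\item[(a)] For every $\omega\in E$ there is exactly one solution $Q_\omega$ on $\R$, driven by $\omega$, with $Q_\omega(t)=o(|t|)$ as $t\to-\infty$.
\item[(b)] For every $K\ge0$, the map $\omega\mapsto Q_\omega$ is locally Lipschitz from $E$ to $C([0,K],\R^d)$.
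\item[(c)] Let $\omega$ be $a$-calm and $m=2^na$, with $n\in\mathbb N$. If $q$ is a solution on $[-m,\infty)$ driven by $\omega$ and $|q(-m)|\le\eta_0m/2$, then $|q(t)-Q_\omega(t)|\le C_0\eta_0a^2/m$ for all $t\ge-a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega$ be $a$-calm and $s\ge a$. The increments of $\omega$ on $[-2s,-s]$ are at most $4\eta s\le\eta_0s$. Let $q$ and $q'$ be solutions driven by $\omega$ and by any $\omega'$, with $|q(-2s)|,|q'(-2s)|\le\eta_0s$. By (P2)--(P4),
\begin{equation}\label{eq:step}
|q(-s)-q'(-s)|\le\tfrac14|q(-2s)-q'(-2s)|+2C_0\sup_{[-2s,-s]}|\omega-\omega'| .
\end{equation}
Taking $\omega'=0$ and $q'=0$, we see that
\begin{equation}\label{eq:prop}
|q(-2s)|\le\eta_0s\quad\text{implies}\quad|q(-s)|\le\eta_0s/2 .
\end{equation}

Every $\omega\in E$ is $a$-calm for some $a$. Let $q_n$ be the solution started from $0$ at time $-2^na$. By \eqref{eq:step} and \eqref{eq:prop}, for $j\le n\le n'$,
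\[
|q_n(-2^ja)-q_{n'}(-2^ja)|\le4^{j-n}2^n\eta_0a.
\]
By (P3), the $q_n$ converge locally uniformly to a solution $Q_\omega$. The numbers $x_j=2^{-j}|Q_\omega(-2^ja)|$ are bounded, and \eqref{eq:step} with $\omega'=0$ gives $x_j\le x_{j+1}/2+o(1)$. So $x_j\to0$, and (P3) yields $Q_\omega(t)=o(|t|)$.

By \eqref{eq:prop}, any solution $q$ with $q(t)=o(|t|)$ satisfies $|q(-s)|\le\eta_0s/2$ for all $s\ge a$, whenever $\omega$ is $a$-calm. Iterating \eqref{eq:step} with $\omega'=\omega$ now gives uniqueness. It also gives $|q(-a)-Q_\omega(-a)|\le4^{-n}\eta_0m=\eta_0a^2/m$ in the setting of (c), and (c) follows from (P3).

Finally, all paths in a ball of radius $\eta/4$ in $E$ are $a$-calm with a common $a$. For $\omega,\omega'$ in such a ball, iterating \eqref{eq:step} gives
\[
|Q_\omega(-a)-Q_{\omega'}(-a)|\le2C_0\sum_{j\ge0}4^{-j}(1+2^{j+1}a)\,\|\omega-\omega'\|_E .
\]
Together with (P3), this proves (b).
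\end{proof}

Uniqueness in (a) implies
\begin{equation}\label{eq:cov}
Q_{\theta_t\omega}(s)=Q_\omega(t+s),\qquad Q_{a\omega(\cdot/a)}(at)=aQ_\omega(t).
\end{equation}
Hence $Q=Q_{B_H}$ is stationary. By (c) and \eqref{eq:calm}, any solution on $\R$ that is driven by $B_H$ and has tight one-dimensional marginals equals $Q$ almost surely.

\subsection{Scaling}\label{sec:scal}
For $K\ge0$ put $F_K(\omega)=\sup_{t\in[0,K]}\phi(Q_\omega(t))$. This functional is locally Lipschitz on $E$. Put also $G(\ell,v)=\PP(M(\ell)>v)$. Since $u^{-1}B_H(u\,\cdot)$ has the law of $u^{H-1}B_H$, \eqref{eq:cov} gives
\begin{equation}\label{eq:scal}
G(Ku,au)=\PP(F_K(\eps B_H)>a),\qquad\eps=u^{H-1}.
\end{equation}
The shifts $\theta_t$ preserve the norm of $\HH$, and $h\mapsto ah(\cdot/a)$ multiplies it by $a^{1-H}$. Therefore
\begin{equation}\label{eq:rate}
\inf\{\tfrac12\|h\|^2:F_K(h)\ge a\}=\kappa a^{2-2H},\qquad a>0,\ K\ge0 .
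\end{equation}
We have $\kappa>0$, because $F_0$ is continuous and $F_0(0)=0$. The open set $\{F_0>0\}$ has positive probability, and the support of $B_H$ is the closure of $\HH$. So this set meets $\HH$, and $\kappa<\infty$ by \eqref{eq:rate}.

By stationarity,
\[
G(\ell+s,v)-G(\ell,v)=\PP\Big(\sup_{[0,s]}Y>v,\ \sup_{[s,s+\ell]}Y\le v\Big),
\]
which is nonincreasing in $\ell$. Thus the nonnegative, nondecreasing function $G(\cdot,v)$ is concave, and
\begin{equation}\label{eq:concave}
G(\ell,v)\le G(\ell',v)\le\frac{\ell'}{\ell}\,G(\ell,v),\qquad0<\ell\le\ell'.
\end{equation}
In particular, $\lambda(u)$ and $G(u,u)/u$ are nonincreasing in $u$, and
\begin{equation}\label{eq:upper}
G(\ell,u)\le\ell\lambda(u)\qquad\text{for }\ell\ge u^2 .
\end{equation}

\subsection{Finite memory}
Let $\beta=H-\frac12$. We use the Mandelbrot--Van Ness representation \cite{MVN},
\[
B_H(t)=c_H\int_\R\big((t-v)_+^\beta-(-v)_+^\beta\big)\,dW(v),
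\]
where $W$ is a Brownian motion in $\R^{d'}$ and $v_+^\beta=v^\beta1_{\{v>0\}}$.

\begin{lemma}\label{lem:memory}
There is $c_0>0$ with the following property. For all large $r$ and every interval $J=[s,t]$ with $|J|\ge1$, there is a random variable $\widetilde M_J$, determined by the increments of $W$ on $[s-r,t]$, such that
\[
\PP\Big(\big|\sup_JY-\widetilde M_J\big|>r^{-c_0}\Big)\le|J|\exp(-r^{c_0}).
\]
\end{lemma}

\begin{proof}
We can cover $J$ by at most $2|J|$ unit subintervals and take the maximum of the corresponding variables. So it suffices to treat $J=[0,1]$, after decreasing $c_0$.

Define $\widetilde B$ like $B_H$, with $v_+^\beta$ replaced by $\min(v,r/2)^\beta1_{\{v>0\}}$. Let $m=r^{(1-H)/2}$, which is at most $r/2$ for large $r$. The increments of $\widetilde B$ on $[-m,1]$ are determined by those of $W$ on $[-r,1]$. By the stochastic Fubini theorem,
\[
B_H(t)-\widetilde B(t)=\int_0^tD(s)\,ds,\qquad D(s)=c_H\beta\int_{-\infty}^{s-r/2}(s-v)^{\beta-1}\,dW(v).
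\]
The Gaussian process $D$ is stationary, with $\EE|D(s)|^2\le Cr^{2H-2}=Cm^{-4}$. Apply Jensen's inequality to the function $x\mapsto\exp(cm^4x^2)$ and the average of $|D|$ over $[-m,1]$. This gives
\[
\PP\Big(\int_{-m}^1|D(s)|\,ds>m^{-1/2}\Big)\le Ce^{-cm}.
\]

Let $\tilde q$ be the solution driven by $\widetilde B$ and started from $0$ at time $-m$. Put $\widetilde M_J=\sup_{[0,1]}\phi(\tilde q)$. Choose $a=2^{-n}m\in[m^{1/3},2m^{1/3})$. If $B_H$ is $a$-calm and the above integral is at most $m^{-1/2}$, then $\sup_{[0,1]}|\tilde q-Q|\le Cm^{-1/3}$ by Lemma \ref{lem:stat}(c) and (P3). The claim follows from \eqref{eq:calm}.
\end{proof}

\section{Auxiliary Lemmas}\label{sec:aux}

In the first three lemmas, $X$ is a centered Gaussian vector in an arbitrary separable Banach space $E$, with Cameron--Martin space $(\HH,\|\cdot\|)$. We begin with standard facts; see \cite[Section 3.4]{DS} and \cite{Lif}.

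\begin{lemma}[Gaussian large deviations]\label{lem:ldp}
Closed balls of $\HH$ are compact in $E$. For closed $A\subset E$ and open $O\subset E$,
\[
\limsup_{\eps\to0}\eps^2\log\PP(\eps X\in A)\le-\inf_{h\in A\cap\HH}\tfrac12\|h\|^2,\qquad
\liminf_{\eps\to0}\eps^2\log\PP(\eps X\in O)\ge-\inf_{h\in O\cap\HH}\tfrac12\|h\|^2 .
\]
\end{lemma}

Fix an orthonormal basis $(e_n)$ of $\HH$ such that each $\langle e_n,\cdot\rangle$ extends to a continuous linear functional $\ell_n$ on $E$, with the $\ell_n(X)$ independent and standard normal. Let $\Pi_N\omega=\sum_{n\le N}\ell_n(\omega)e_n$. Then $\Pi_NX$ and $X-\Pi_NX$ are independent.

Let $F:E\to\R$ be locally Lipschitz, and suppose that
\begin{equation}\label{eq:A}
\kappa_F:=\inf\{\tfrac12\|h\|^2:F(h)\ge1\}=\inf\{\tfrac12\|h\|^2:F(h)>1\}\in(0,\infty).
\end{equation}
Put $\pi(\eps,a)=\PP(F(\eps X)>a)$. By Lemma \ref{lem:ldp},
\begin{equation}\label{eq:log}
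\eps^2\log\pi(\eps,1)\to-\kappa_F\qquad\text{as }\eps\to0 .
\end{equation}
Let $\MM$ be the set of minimizers in the first infimum in \eqref{eq:A}, and let $V_\rho$ be its open $\rho$-neighborhood in $E$.

\begin{lemma}\label{lem:local}
There is a constant $C_1$ such that for every $\delta>0$ one can find $\Pi=\Pi_N$ and $\rho,c>0$ with the following properties:
\begin{enumerate}
\item[(a)] $F$ is $C_1$-Lipschitz on $V_{2\rho}$;
\item[(b)] $\|\omega-\Pi\omega\|_E\le\delta$ and $\big|\|\Pi\omega\|^2-2\kappa_F\big|\le\delta$ for all $\omega\in V_{2\rho}$;
\item[(c)] $\PP(F(\eps X)>1,\ \eps X\notin V_\rho)\le\exp(-(\kappa_F+c)/\eps^2)$ for all small $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
A minimizing sequence in \eqref{eq:A} has a subsequence that converges weakly in $\HH$ and strongly in $E$. The limit $h$ satisfies $F(h)\ge1$, so $\|h\|^2\ge2\kappa_F$. Hence the norms converge, and the convergence is strong in $\HH$. This shows that $\MM$ is nonempty and compact in $\HH$, and therefore in $E$.

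A locally Lipschitz function is Lipschitz on some neighborhood of a compact set, which gives $C_1$ and (a). By compactness, $\Pi_Nh\to h$ in $\HH$ uniformly over $h\in\MM$. For large $N$, (b) thus holds on $\MM$ with $\delta/2$ in place of $\delta$. Since $\Pi$ is continuous from $E$ to $\HH$, it holds on $V_{2\rho}$ for small $\rho$. The closed set $\{F\ge1\}\setminus V_\rho$ contains no minimizer, so the infimum of $\frac12\|h\|^2$ over it exceeds $\kappa_F$. Lemma \ref{lem:ldp} gives (c).
\end{proof}

\begin{lemma}[Dilation lemma]\label{lem:dil}
Assume \eqref{eq:A}, and assume that for some $\gamma>0$
\begin{equation}\label{eq:S}
\pi(\eps,a)\sim\pi(\eps a^{-1/\gamma},1)\qquad\text{as }\eps\to0,\ a\to1 .
\end{equation}
If $\eps\to0$ and $\eps'^{-2}-\eps^{-2}\to y\in\R$, then $\pi(\eps',1)/\pi(\eps,1)\to e^{-\kappa_Fy}$.
\end{lemma}

\begin{proof}
We first show, without using \eqref{eq:S}, that for every $\sigma>0$
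\begin{equation}\label{eq:half}
\limsup\frac{\pi(\eps',1)}{\pi(\eps,1-\sigma\eps^2)}\le e^{-\kappa_Fy}.
\end{equation}
Write $\eps'=(1+s)\eps$, so that $|s|\le(|y|+1)\eps^2$ for small $\eps$. Take $\delta>0$ with $2C_1(|y|+1)\delta\le\sigma$, and take $\Pi$ and $\rho$ from Lemma \ref{lem:local}. Consider
\[
\widetilde X=\eps'\,\Pi X+\eps\,(X-\Pi X).
\]
If $\eps'X\in V_\rho$, then by Lemma \ref{lem:local}(b)
\[
\|\eps'X-\widetilde X\|_E=\frac{|s|}{1+s}\,\|\eps'X-\Pi(\eps'X)\|_E\le2\delta|s| .
\]
For small $\eps$ this implies $\widetilde X\in V_{2\rho}$ and $F(\widetilde X)\ge F(\eps'X)-\sigma\eps^2$. By Lemma \ref{lem:local}(c) and \eqref{eq:log},
\[
(1-o(1))\,\pi(\eps',1)\le\PP\big(F(\widetilde X)>1-\sigma\eps^2,\ \widetilde X\in V_{2\rho}\big).
\]
The vectors $\widetilde X$ and $\eps X$ differ only in the variance of $N$ independent coordinates. So the law of $\widetilde X$ has the density
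\[
\omega\mapsto(\eps/\eps')^N\exp\Big(-\tfrac12\big(\eps'^{-2}-\eps^{-2}\big)\|\Pi\omega\|^2\Big)
\]
with respect to the law of $\eps X$. On $V_{2\rho}$ this density is at most $\exp(-\kappa_Fy+\delta|y|+o(1))$. Hence the upper limit in \eqref{eq:half} is at most $\exp(-\kappa_Fy+\delta|y|)$. Letting $\delta\to0$ proves \eqref{eq:half}.

Now fix $\sigma>0$ and define $\hat\eps$ by $\eps=\hat\eps(1-\sigma\hat\eps^2)^{-1/\gamma}$. Then $\pi(\hat\eps,1-\sigma\hat\eps^2)\sim\pi(\eps,1)$ by \eqref{eq:S}, and $\eps'^{-2}-\hat\eps^{-2}\to y-2\sigma/\gamma$. Applying \eqref{eq:half} to the pair $(\hat\eps,\eps')$ gives
\[
\limsup\frac{\pi(\eps',1)}{\pi(\eps,1)}\le\exp\big(-\kappa_F(y-2\sigma/\gamma)\big).
\]
Let $\sigma\to0$. The matching lower bound follows by exchanging $\eps$ and $\eps'$.
\end{proof}

We return to the network, so that $X=B_H$. By \eqref{eq:rate}, each $F_K$ satisfies \eqref{eq:A} with $\kappa_F=\kappa$. By \eqref{eq:scal} and \eqref{eq:concave}, with $\eps=u^{H-1}$ and $a\to1$,
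\[
\pi(\eps,a)=G(Ku,au)\sim G(Kau,au)=\pi(\eps a^{H-1},1).
\]
So \eqref{eq:S} holds with $\gamma=1/(1-H)$. Since $\kappa\eps^{-2}=\chi(u)$, Lemma \ref{lem:dil} and \eqref{eq:log} show that
\begin{equation}\label{eq:gK}
\text{for every $K\ge0$, the function $g_K(u)=G(Ku,u)$ satisfies \eqref{eq:ratio} and $\log g_K(u)\sim-\chi(u)$.}
\end{equation}

The next lemma shows that an excursion above the level $u$ lasts for a time of order at most $u$.

\begin{lemma}\label{lem:cluster}
Let $A_j=\{\sup_{[ju,(j+1)u]}Y>u\}$. There are $K\in\mathbb N$ and $c>0$ such that, for all large $u$,
\begin{equation}\label{eq:pair}
\sup_{j\ge K}\PP(A_0\cap A_j)\le e^{-(1+c)\chi(u)}.
\end{equation}
Consequently, $\lambda$ has all the properties stated in Theorem \ref{thm:tail}.
\end{lemma}

\begin{proof}
By \eqref{eq:cov}, with $\eps=u^{H-1}$,
\[
\PP(A_0\cap A_j)=\PP\big(F_1(\eps B_H)>1,\ F_1(\eps\theta_jB_H)>1\big).
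\]
Apply Lemma \ref{lem:local} to $F_1$ with $\delta=\kappa/2$. As $\theta_jB_H$ has the law of $B_H$,
\[
\PP(A_0\cap A_j)\le2e^{-(\kappa+c)/\eps^2}+\PP\big(\|\Pi B_H\|^2+\|\Pi\theta_jB_H\|^2\ge3\kappa/\eps^2\big).
\]
Each $\ell_n(B_H)$ is an $L^2$-limit of finite linear combinations of increments of $B_H$. The covariance of two increments tends to zero when one of them is shifted to infinity. Hence the covariance matrix of the $2N$ variables $\ell_n(B_H)$, $\ell_n(\theta_jB_H)$, $n\le N$, tends to the identity as $j\to\infty$. Choose $K$ such that its eigenvalues are at most $5/4$ for all $j\ge K$. The last probability is then at most the probability that a chi-square variable with $2N$ degrees of freedom exceeds $12\kappa/(5\eps^2)$. This equals $\exp(-(\frac65+o(1))\kappa/\eps^2)$, and \eqref{eq:pair} follows.

Let $\zeta=e^{-(1+c)\chi(u)}$, and abbreviate $g_n=g_n(u)$. By stationarity,
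\[
\Delta_n:=g_{n+1}-g_n=\PP\big(A_0\setminus(A_1\cup\dots\cup A_n)\big).
\]
So \eqref{eq:pair} gives
\begin{equation}\label{eq:Delta}
\Delta_K-n\zeta\le\Delta_n\le\Delta_K,\qquad n\ge K .
\end{equation}
Apply Bonferroni's inequality to the events $A_{iK}$, $0\le i<4K$. Together with \eqref{eq:Delta} it gives
\[
4Kg_1-16K^2\zeta\le g_{4K^2}\le Kg_1+4K^2\Delta_K .
\]
Since $\zeta=o(g_1)$ by \eqref{eq:gK}, for large $u$ we get
\begin{equation}\label{eq:comp}
g_1/(2K)\le\Delta_K\le g_1 .
\end{equation}
Summing \eqref{eq:Delta} yields $g_n=n\Delta_K+O(g_1)+O(n^2\zeta)$. Hence $g_n\sim n\Delta_K$ if $n\to\infty$ and $\log n=o(\chi(u))$. By monotonicity, $G(\ell,u)\sim\ell\Delta_K/u$ for all $\ell$ as in \eqref{eq:linear}. The choice $\ell=u^2$ shows that $\lambda(u)\sim\Delta_K/u$. This proves \eqref{eq:linear}. With \eqref{eq:comp} it also gives $\lambda(u)\asymp g_1(u)/u$, and thus $\log\lambda(u)\sim-\chi(u)$.

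Finally, $\Delta_K=g_{K+1}-g_K$. Both terms satisfy \eqref{eq:ratio}, and both are $O(\Delta_K)$ by \eqref{eq:concave} and \eqref{eq:comp}. So $\Delta_K$ satisfies \eqref{eq:ratio}. Since $u'\sim u$ in \eqref{eq:ratio}, so does $\lambda$.
\end{proof}

We now divide time into long blocks separated by short gaps, as is usual in extreme value theory \cite{LLR}. For a large $t_0$ let
\[
r_i=\exp\big(\sqrt{\log t_i}\big),\qquad t_{i+1}=t_i+r_i+r_i^2,\qquad M_i=\sup_{[t_i,t_{i+1}]}Y .
\]
Note that $t_{i+1}\sim t_i$ and $r_{i+1}\sim r_i$.

\begin{lemma}\label{lem:blocks}
There are independent pairs $(M_i^-,M_i^+)$, $i\ge0$, with the following properties. As $i\to\infty$, uniformly in $u$ such that $\chi(u)/\log t_i$ stays in a compact subset of $(0,\infty)$,
\begin{enumerate}
\item[(a)] $\PP(M_i^\pm>u)\sim(t_{i+1}-t_i)\lambda(u)\to0$;
\item[(b)] $\PP(M_i^->M_i)=O(t_i^{-5})$;
\item[(c)] $\PP(M_i>u\ge M_i^+)=O(r_i\lambda(u))$.
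\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:memory} with $r=r_i$ and $J=J_i=[t_i+r_i,t_{i+1}]$, and put $M_i^\pm=\widetilde M_{J_i}\pm r_i^{-c_0}$. These pairs depend on the increments of $W$ over the non-overlapping intervals $[t_i,t_{i+1}]$, so they are independent. Outside an event of probability at most $r_i^2\exp(-r_i^{c_0})$,
\[
\sup_{J_i}Y-2r_i^{-c_0}\le M_i^-\le\sup_{J_i}Y\le M_i^+\le\sup_{J_i}Y+2r_i^{-c_0}.
\]
The exceptional probability decays faster than every power of $t_i$. This gives (b). The exceptional probability is also $o(\lambda(u))$, because $\log\lambda(u)\asymp-\log t_i$.

In the given range, $u$ is of the order of a power of $\log t_i$. Therefore $\chi(u\pm2r_i^{-c_0})-\chi(u)\to0$, $r_i\ge u^2$ and $\log r_i=o(\chi(u))$. Now (a) follows from \eqref{eq:ratio} and \eqref{eq:linear} for $\lambda$. Outside the exceptional event, the event in (c) requires $\sup_{[t_i,t_i+r_i]}Y>u$. By \eqref{eq:upper}, this has probability at most $r_i\lambda(u)$.
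\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[\bf Proof of Theorem \ref{thm:tail}]
The bounds on $\kappa$ were proved in Section \ref{sec:scal}. The claims about $\PP(Y(0)>u)$ are \eqref{eq:gK} with $K=0$. The claims about $\lambda$ are contained in Lemma \ref{lem:cluster}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:gauss}]
The open set $\{F>0\}$ has positive probability, so it meets $\HH$. Together with homogeneity and continuity at $0$, this gives \eqref{eq:A}. Condition \eqref{eq:S} holds with equality. Since $\PP(F(X)>v)=\pi(v^{-1/\gamma},1)$, the claim is Lemma \ref{lem:dil}.
\end{proof}

We record some properties of $b$. As $\lambda$ is monotone, Theorem \ref{thm:tail} gives
\begin{equation}\label{eq:b1}
T\lambda(b(T))\to1,\qquad\chi(b(T))\sim\log T,\qquad\chi(b(eT))-\chi(b(T))\to1 .
\end{equation}
Summing the last relation, we get
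\begin{equation}\label{eq:b2}
\chi(b(T'))-\chi(b(T))\sim\log(T'/T)\qquad\text{if }T,T'\to\infty\text{ and }|\log(T'/T)|\to\infty .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thm:gumbel}]
\emph{Step 1: two bounds.} Let $T\to\infty$, with $\chi(u)/\log T$ in a compact subset of $(0,\infty)$. The intervals $[t_i,t_{i+1}]$ contained in $[\sqrt T,T]$ have total length $(1+o(1))T$. By Lemma \ref{lem:blocks}(a),(b) and independence, uniformly in $u$,
\begin{equation}\label{eq:up}
\PP(M(T)\le u)\le\exp\big(-(1+o(1))T\lambda(u)\big)+O(T^{-2}).
\end{equation}
The intervals with $\sqrt T\le t_i\le T$ cover $[2\sqrt T,T]$, and the sum of the corresponding $r_i$ is $o(T)$. By Lemma \ref{lem:blocks}(a),(c), and by \eqref{eq:upper} applied to $[0,2\sqrt T]$,
\[
\PP(M(T)\le u)\ge\exp\big(-(1+o(1))T\lambda(u)\big)-o(T\lambda(u)).
\]
If $T\lambda(u)\to x\in(0,\infty)$, then $\chi(u)\sim\log T$, and the two bounds give
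\begin{equation}\label{eq:poisson}
\PP(M(T)\le u)\to e^{-x}.
\end{equation}

\emph{Step 2: the limit laws.} Let $u=b(T)\big(1+y/((2-2H)\log T)\big)$. Then $\chi(u)-\chi(b(T))\to y$ by \eqref{eq:b1}, so $T\lambda(u)\to e^{-y}$. The Gumbel limit follows from \eqref{eq:poisson}. Taking $T=x/\lambda(u)$ in \eqref{eq:poisson} shows that $\lambda(u)\tau_u$ converges in law to a standard exponential variable.

\emph{Step 3: the mean.} Let $T=x/\lambda(u)$ with $x\ge1$, and define $v\ge u$ by $\chi(v)=\max(\chi(u),\frac14\log T)$. For large $u$ and all $x\ge1$ we have $T\ge x$ and $\frac14\le\chi(v)/\log T\le2$. Moreover, $T\lambda(v)\ge\min(x,\sqrt T)\ge\sqrt x$. By \eqref{eq:up},
\[
\PP(\lambda(u)\tau_u>x)\le\PP(M(T)\le v)\le e^{-\sqrt x/2}+Cx^{-2}.
\]
Dominated convergence gives $\lambda(u)\EE\tau_u\to1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:01}]
By Theorem \ref{thm:tail}, $\mathscr I_f$ is finite if and only if $\int^\infty\lambda(f(t))\,dt$ is finite. Define $f^-$ and $f^+$ by $\chi(f^-(t))=\frac12\log t$ and $\chi(f^+(t))=2\log t$. Then
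\[
\lambda(f^-(t))=t^{-1/2+o(1)},\qquad\lambda(f^+(t))=t^{-2+o(1)}.
\]

\emph{Step 1: the case $f^-\le f\le f^+$.} By \eqref{eq:upper} and monotonicity, for large $i$,
\[
\PP(M_i>f(t_i))\le(t_{i+1}-t_i)\lambda(f(t_i))\le C\int_{t_{i-1}}^{t_i}\lambda(f(t))\,dt .
\]
If $\mathscr I_f<\infty$, the Borel--Cantelli lemma shows that $Y(t)\le f(t)$ for all large $t$. On the other hand, Lemma \ref{lem:blocks}(a) gives
\[
\PP(M_i^->f(t_{i+1}))\ge c\int_{t_{i+1}}^{t_{i+2}}\lambda(f(t))\,dt .
\]
If $\mathscr I_f=\infty$, then infinitely many of these independent events occur. By Lemma \ref{lem:blocks}(b), almost surely $M_i\ge M_i^-$ for all large $i$. So $Y(t)>f(t)$ i.o.

\emph{Step 2: general $f$.} We truncate as in \cite{Wat}. Let $\hat f=\min(\max(f,f^-),f^+)$. Suppose that $f(t)<f^-(t)$ for arbitrarily large $t$. Then $t\lambda(f(t))$ and $t\lambda(\hat f(t))$ are unbounded. Since the integrands are monotone, $\mathscr I_f$ and $\mathscr I_{\hat f}$ are both infinite. In the opposite case $\hat f=\min(f,f^+)$ eventually, and the two integrals converge or diverge together.

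If they converge, then $Y\le\hat f\le f$ eventually, by Step 1. If they diverge, then Step 1 gives $Y>\hat f$ i.o., and also $Y\le f^+$ eventually. At a time when $\hat f<Y\le f^+$ we have $\hat f\ge f$. Hence $Y>f$ i.o.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:lil}]
Let $U(t)=\chi(M(t))-\chi(b(t))$. Since $\chi(b(t))\sim\log t$, it suffices to prove that almost surely
\[
\limsup_{t\to\infty}U(t)/\log_2t=1,\qquad\liminf_{t\to\infty}U(t)/\log_3t=-1 .
\]
By Theorem \ref{thm:01} and \eqref{eq:b1}, the boundary $b(t\log^qt)$ is crossed i.o.\ if and only if $q\le1$. Together with \eqref{eq:b2}, this gives the first relation.

Fix $\delta\in(0,1)$. Let $T_k=2^k$ and $u_k=b(T_k/\log^{1+\delta}k)$. By \eqref{eq:up}, the probabilities $\PP(M(T_k)\le u_k)$ are summable. So for all large $k$ and $t\in[T_k,T_{k+1}]$,
\[
U(t)\ge\chi(u_k)-\chi(b(T_{k+1}))=-(1+\delta+o(1))\log_3t .
\]

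Next let $T_k=\exp(k^2)$ and $u_k=b(T_k/\log^{1-\delta}k)$. The events
\[
\mathcal E_k=\{M_i^+\le u_k\text{ for all $i$ with }T_{k-1}<t_i\le T_k\}
\]
are independent. By Lemma \ref{lem:blocks}(a), $\PP(\mathcal E_k)=\exp(-(1+o(1))\log^{1-\delta}k)$, so infinitely many of them occur. For the indices $i$ in $\mathcal E_k$ we have $r_i\le e^{1-k}(t_{i+1}-t_i)$. Thus Lemma \ref{lem:blocks}(c) and \eqref{eq:upper} give
\[
\PP(\mathcal E_k,\ M(T_k)>u_k)\le\big(Ce^{-k}T_k+2T_{k-1}\big)\lambda(u_k)\le Ce^{-k}\log k ,
\]
which is summable. Hence $M(T_k)\le u_k$ for infinitely many $k$. For these $k$, \eqref{eq:b2} gives $U(T_k)\le-(1-\delta+o(1))\log_3T_k$. Let $\delta\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:ER}]
Let $\Lambda(t)=(\mathscr C/p)\log^pt$, and let $\Lambda_i$ be the interval $[\Lambda(t_i),\Lambda(t_{i+1})]$. Consider the events
\[
\mathcal E_i^-=\{M_i^->f_p(t_{i+1})\},\qquad\mathcal E_i^+=\{M_i^+>f_p(t_i)\}.
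\]
Since $\chi(f_p(t))\sim\log t$, Lemma \ref{lem:blocks} applies and gives $\PP(\mathcal E_i^\pm)\sim|\Lambda_i|\to0$. Moreover,
\[
\sum_ir_i\lambda(f_p(t_i))\le C\int_{t_0}^\infty\frac{\log^{p-1}t}{t}\,e^{-\sqrt{\log t}}\,dt<\infty .
\]
By Lemma \ref{lem:blocks}(b),(c), the following therefore holds almost surely for all large $i$. If $\mathcal E_i^-$ occurs, then $Y$ exceeds $f_p$ somewhere in $[t_i,t_{i+1}]$. If $\mathcal E_i^+$ fails, then it does not. Fix $\delta\in(0,1)$.

\emph{Step 1: gaps are not too long.} The probability that $\mathcal E_i^-$ fails for every $i$ with $\Lambda_i\subset[k,k+(1+\delta)\log k]$ equals $k^{-1-\delta+o(1)}$, which is summable in $k$. For large $t$, take the largest integer $k$ with $k+(1+\delta)\log k\le\Lambda(t)$. Then $\Lambda(\xi_p(t))\ge k$, and so almost surely
\[
\Lambda(t)-\Lambda(\xi_p(t))\le(1+\delta)\log\Lambda(t)+2\qquad\text{for all large }t .
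\]

\emph{Step 2: long gaps occur.} Let $x_k=2k\log k$. Consider the event that $\mathcal E_i^+$ fails for every $i$ such that $\Lambda_i$ meets $[x_k,x_k+(1-\delta)\log k]$. For large $k$ these events involve disjoint sets of indices, so they are independent. Their probabilities are $k^{-1+\delta+o(1)}$, so infinitely many of them occur. For such $k$, and for $t$ given by $\Lambda(t)=x_k+(1-\delta)\log k$,
\[
\Lambda(t)-\Lambda(\xi_p(t))\ge(1-\delta)\log k=(1-\delta+o(1))\log\Lambda(t).
\]

\emph{Step 3: conclusion.} Since $\log\Lambda(t)\sim p\log_2t$, Steps 1 and 2 give
\[
\limsup_{t\to\infty}\frac{\Lambda(t)-\Lambda(\xi_p(t))}{p\log_2t}=1\quad\text{a.s.}
\]
In particular $\log\xi_p(t)\sim\log t$. By the mean value theorem,
\[
\Lambda(t)-\Lambda(\xi_p(t))=(1+o(1))\,t\lambda(f_p(t))\log(t/\xi_p(t)),
\]
and the first claim follows. If $p>1$, then $h_p(t)/t\to0$. Hence $\xi_p(t)\sim t$ and $\log(\xi_p(t)/t)=(1+o(1))(\xi_p(t)-t)/t$, which gives the second claim.
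\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{BC} J. Blanchet and X. Chen. Rates of convergence to stationarity for reflected Brownian motion. \emph{Math. Oper. Res.} 45 (2020), 660--681.

\bibitem{DM} J.G. Dai and M. Miyazawa. Reflecting Brownian motion in two dimensions: exact asymptotics for the stationary distribution. \emph{Stoch. Syst.} 1 (2011), 146--208.

\bibitem{DK} K. D\k{e}bicki and K.M. Kosi\'nski. An Erd\"os--R\'ev\'esz type law of the iterated logarithm for reflected fractional Brownian motion. arXiv:1612.09229.

\bibitem{Delgado} R. Delgado. A reflected fBm limit for fluid models with ON/OFF sources under heavy traffic. \emph{Stochastic Process. Appl.} 117 (2007), 188--201.

\bibitem{DS} J.-D. Deuschel and D.W. Stroock. \emph{Large Deviations}. Academic Press, 1989.

\bibitem{DI} P. Dupuis and H. Ishii. On Lipschitz continuity of the solution mapping to the Skorokhod problem, with applications. \emph{Stochastics Stochastics Rep.} 35 (1991), 31--62.

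\bibitem{HR} J.M. Harrison and M.I. Reiman. Reflected Brownian motion on an orthant. \emph{Ann. Probab.} 9 (1981), 302--308.

\bibitem{HKP} E. Hashorva, D. Korshunov and V.I. Piterbarg. Asymptotic expansion of Gaussian chaos via probabilistic approach. \emph{Extremes} 18 (2015), 315--347.

\bibitem{HP} J. H\"usler and V.I. Piterbarg. Limit theorem for maximum of the storage process with fractional Brownian motion as input. \emph{Stochastic Process. Appl.} 114 (2004), 231--250.

\bibitem{KW} O. Kella and W. Whitt. Stability and structural properties of stochastic storage networks. \emph{J. Appl. Probab.} 33 (1996), 1169--1180.

\bibitem{KonLin} T. Konstantopoulos and S.-J. Lin. Fractional Brownian approximations of queueing networks. In \emph{Stochastic Networks}, Lecture Notes in Statist. 117, Springer, 1996, 257--273.

\bibitem{KL} K.M. Kosi\'nski and P. Liu. Sample path properties of reflected Gaussian processes. arXiv:1711.01165.

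\bibitem{LLR} M.R. Leadbetter, G. Lindgren and H. Rootz\'en. \emph{Extremes and Related Properties of Random Sequences and Processes}. Springer, 1983.

\bibitem{Lif} M.A. Lifshits. \emph{Gaussian Random Functions}. Kluwer, 1995.

\bibitem{Maj} K. Majewski. Large deviations for multi-dimensional reflected fractional Brownian motion. \emph{Stoch. Stoch. Rep.} 75 (2003), 233--257.

\bibitem{MVN} B.B. Mandelbrot and J.W. Van Ness. Fractional Brownian motions, fractional noises and applications. \emph{SIAM Rev.} 10 (1968), 422--437.

\bibitem{MvU} M. Mandjes and M. van Uitert. Sample-path large deviations for tandem and priority queues with Gaussian inputs. \emph{Ann. Appl. Probab.} 15 (2005), 1193--1226.

\bibitem{MK} M. Miyazawa and M. Kobayashi. Conjectures on tail asymptotics of the marginal stationary distribution for a multidimensional SRBM. \emph{Queueing Syst.} 68 (2011), 251--260.

\bibitem{Norros} I. Norros. A storage model with self-similar input. \emph{Queueing Syst.} 16 (1994), 387--396.

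\bibitem{Pit} V.I. Piterbarg. Large deviations of a storage process with fractional Brownian motion as input. \emph{Extremes} 4 (2001), 147--164.

\bibitem{Shao} Q.-M. Shao. An Erd\H{o}s--R\'ev\'esz type law of the iterated logarithm for stationary Gaussian processes. \emph{Probab. Theory Related Fields} 94 (1992), 119--133.

\bibitem{Wat} H. Watanabe. An asymptotic property of Gaussian processes. I. \emph{Trans. Amer. Math. Soc.} 148 (1970), 233--248.

\bibitem{ZG} A.J. Zeevi and P.W. Glynn. On the maximum workload of a queue fed by fractional Brownian motion. \emph{Ann. Appl. Probab.} 10 (2000), 1084--1099.

\end{thebibliography}

\end{document}
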